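\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Tight Welfare and Revenue Guarantees for\\ Competitive Bundling Equilibrium in General Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A competitive bundling equilibrium partitions $m$ indivisible goods into bundles and prices them so that every bundle is sold and each of $n$ consumers receives a most profitable set of bundles. Let $\mu=\min\{n,m\}$. For general monotone valuations, Dobzinski, Feldman, Talgam-Cohen and Weinstein proved that some such equilibrium approximates the optimal welfare within $\tilde O(\sqrt\mu)$, and that a loss of $\Omega(\log\mu)$ can be unavoidable.

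We close this gap. Every market has a competitive bundling equilibrium whose revenue, and hence whose welfare, is at least a $1/(8H_\mu)$-fraction of the optimal welfare, where $H_\mu$ is the $\mu$th harmonic number. No fraction above $1/H_\mu$ can be guaranteed for either objective. The revenue bound was open even for gross substitutes valuations.

Our proof is algorithmic. It turns any allocation into an equilibrium with polynomially many value and demand queries, losing a factor of at most $8H_\mu$. When no allocation is given we obtain an $O(\sqrt m)$-approximation. This improves on the previous $\tilde O(m^{2/3})$, and the exponent is optimal.
\end{abstract}

\section{Introduction}

A combinatorial market has a set $M$ of $m$ indivisible goods and a set $N$ of $n$ consumers. The preferences of consumer $i$ are given by a valuation $v_i:2^M\to\mathbb R_{\ge0}$, about which we assume only that it is monotone and that $v_i(\emptyset)=0$. The welfare of an allocation $(S_1,\dots,S_n)$ of disjoint sets is $\sum_i v_i(S_i)$, and $\opt$ denotes its maximum.

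In a competitive equilibrium, item prices lead the consumers to buy exactly the goods that are for sale. Such prices exist for gross substitutes valuations \cite{KC82}, but can fail to exist outside this class \cite{GS99}. A seller who may package the goods can always restore equilibrium, if necessary by offering a single package. \emph{This paper determines, up to a factor of $8$, how much welfare and revenue the best packaging guarantees.}

\subsection*{Equilibrium Concept and Related Work}

A \emph{bundling} $\cB$ is a partition of $M$ into nonempty bundles. Given bundle prices $p_B\ge 0$ and a set $\cT\subseteq\cB$, write $v_i(\cT)=v_i(\bigcup\cT)$ and $p(\cT)=\sum_{B\in\cT}p_B$. Consumer $i$ \emph{demands} $\cT$ if it maximizes his \emph{profit} $v_i(\cT)-p(\cT)$ among all subsets of $\cB$. A \emph{competitive bundling equilibrium} is a priced bundling together with disjoint sets $\cT_1,\dots,\cT_n\subseteq\cB$ that satisfy:
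\begin{enumerate}
\item \textbf{Profit Maximization:} Each consumer $i$ demands $\cT_i$.
\item \textbf{Market Clearance:} Each bundle belongs to some $\cT_i$.
\end{enumerate}
Its \emph{revenue} is $p(\cB)$. Profits are nonnegative, so the revenue is at most the welfare.

Feldman, Gravin and Lucier \cite{FGL} introduced this notion without the second condition. They showed that half of $\opt$ can then be obtained as welfare, and an $\Omega(1/\log n)$-fraction as revenue, and they asked whether their results extend to markets that must clear. Feldman and Lucier \cite{FL} imposed market clearance and treated superadditive valuations and a subclass of budget-additive valuations.

The work closest to ours is that of Dobzinski, Feldman, Talgam-Cohen and Weinstein \cite{DFTW}. With $\mu=\min\{n,m\}$, they proved that the worst-case welfare ratio in general markets lies between $\Omega(\log\mu)$ and $\tilde O(\sqrt\mu)$. Their lower bound holds already for subadditive valuations over identical goods. They obtained logarithmic welfare guarantees for identical goods and for budget-additive valuations, and logarithmic revenue guarantees for two families of weighted matroid rank valuations. They left open whether $\tilde O(\sqrt\mu)$ can be improved for general, subadditive or submodular valuations, and whether the revenue guarantee holds for all gross substitutes valuations. We know of no later improvement on these bounds.

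Other ways of relaxing competitive equilibrium include non-linear prices \cite{BO02}, item prices without market clearance \cite{FGL15}, and approximate profit maximization \cite{DHSS}. In this paper both conditions above hold exactly.

\subsection*{Our Results}

Let $H_\mu=\sum_{j=1}^{\mu}1/j\le 1+\ln\mu$. Our main result answers the two questions of \cite{DFTW} just mentioned (Section~\ref{sec:general}):

\medskip\noindent\textbf{Theorem:} Every combinatorial market has a competitive bundling equilibrium whose revenue and welfare are both at least $\opt/(8H_\mu)$. For every $\mu\ge2$ and $\epsilon>0$ there is a market in which no competitive bundling equilibrium has welfare above $(1+\epsilon)\opt/H_\mu$.

\medskip\noindent Combined with the lower bounds of \cite{DFTW}, this shows that the welfare ratio for subadditive valuations is $\Theta(\log\mu)$, and that so is the ratio of $\opt$ to revenue for gross substitutes valuations. It also shows that the logarithmic revenue guarantee of \cite{FGL} survives the requirement of market clearance.

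The logarithm comes only from differences in scale among the consumers. We prove that if $k$ consumers can simultaneously receive value at least $v$, then some equilibrium has revenue at least $kv/8$. The corresponding bound in \cite{DFTW} is $\Omega(\sqrt k\,v)$.

Our construction is efficient in the query model of \cite{FGL,FL}. A value query returns $v_i(S)$, and a demand query returns a set that $i$ demands in a given priced bundling. We call an algorithm \emph{efficient} if it uses $\poly(m,n)$ queries and arithmetic operations. We show (Sections~\ref{sec:general} and~\ref{sec:efficient}):

\medskip\noindent\textbf{Theorem:} Given an allocation of welfare $W$, one can efficiently find a competitive bundling equilibrium with revenue at least $W/(8H_\mu)$. Given only the queries, one can efficiently find one with revenue at least $\opt/(46\sqrt m)$.

\medskip\noindent The best ratio previously known for the second task was $\tilde O(m^{2/3})$ \cite{DFTW}, while $O(\sqrt m)$ was known for superadditive valuations \cite{FL}. The exponent $1/2$ cannot be lowered, since an $m^{1/2-\epsilon}$-approximation to the welfare needs superpolynomial communication even when no equilibrium is required \cite{Nis02}.

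We do not determine the best constant, which lies between $1$ and $8$. We also leave open whether submodular markets always have an equilibrium with a constant fraction of the optimal welfare.

\subsection*{Organization}

Section~\ref{sec:prep} states two known tools. Section~\ref{sec:general} proves the logarithmic guarantee and the matching impossibility result. Section~\ref{sec:efficient} shows how to find an equilibrium when no allocation is given. Appendix~\ref{apx:prep} contains proofs of the two tools.

\section{Preparations}
\label{sec:prep}

The first tool lets us ignore some of the consumers. The following definition is from \cite{DFTW}.

\begin{definition}
A \emph{partial} competitive bundling equilibrium is a competitive bundling equilibrium of the market formed by all the goods and some subset of the consumers.
\end{definition}

\begin{lemma}[essentially \cite{FGL,DFTW}]
\label{lem:lift}
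Given a partial competitive bundling equilibrium, one can efficiently find a competitive bundling equilibrium of the whole market with at least the same revenue.
\end{lemma}

In \cite{DFTW} this is derived from the ascending procedure of \cite{FGL}, with the conclusion stated for welfare. We need it for revenue, and give a direct proof in Appendix~\ref{apx:prep}.

The second tool concerns \emph{assignment problems}. Here there is a finite set $\cX$ of objects, and a real weight $a(i,X)$ for each consumer $i$ and object $X$. Let $f(\cX)$ be the maximum weight of a matching between consumers and objects, where both may be left unmatched. Let $f_{-i}(\cX)$ be this maximum when consumer $i$ is absent. We write $\cX+Y$ for $\cX$ with one more object $Y$, and $X'$ for a new copy of $X$, with the same weights. Define
\begin{equation}
\label{eq:vcg}
u_i=f(\cX)-f_{-i}(\cX)\ \ge 0,
\qquad
\pi_X=f(\cX+X')-f(\cX)\ \ge 0 .
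\end{equation}

\begin{lemma}[essentially \cite{Sha62,Leo83}]
\label{lem:assignment}
Let $\sigma$ be an optimal matching for $\cX$.
\begin{enumerate}
\item[(a)] For every new object $Y$, some optimal matching for $\cX+Y$ avoids all the objects of $\cX$ that $\sigma$ leaves unmatched.
\item[(b)] For all $i$ and $X$ we have $a(i,X)-\pi_X\le u_i$, with equality if $\sigma$ matches $i$ to $X$. If $\sigma$ leaves $X$ unmatched then $\pi_X=0$.
\end{enumerate}
\end{lemma}

Part (a) is a form of the fact that objects are substitutes, and part (b) says that the Vickrey--Clarke--Groves prices are competitive. A proof appears in Appendix~\ref{apx:prep}.

\section{Welfare and Revenue Maximization in General Markets}
\label{sec:general}

Section~\ref{sub:log} derives the logarithmic guarantee from a key lemma, which is proved in Section~\ref{sub:key}. Section~\ref{sub:tight} shows that the guarantee is tight up to a factor of $8$.

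\subsection{A Logarithmic Approximation}
\label{sub:log}

\begin{lemma}
\label{lem:key}
Let $v>0$, and let $O_1,\dots,O_k$ be disjoint sets of goods with $v_i(O_i)\ge v$ for all $i\in[k]$. Then there is a competitive bundling equilibrium with revenue at least $kv/8$. It can be found efficiently from $v$ and $O_1,\dots,O_k$.
\end{lemma}

We first deduce the main theorem.

\begin{theorem}
\label{thm:main}
Given an allocation of welfare $W$, one can efficiently find a competitive bundling equilibrium with revenue at least $W/(8H_\mu)$. In particular, every combinatorial market has a competitive bundling equilibrium whose revenue and welfare are at least $\opt/(8H_\mu)$.
\end{theorem}

\begin{proof}
If $W=0$, sell $M$ as one bundle at price $\max_i v_i(M)$. Otherwise, number the consumers so that their values in the allocation are $w_1\ge\dots\ge w_n$. At most $\mu$ of these are positive. Let $k$ maximize $kw_k$. Then $w_j\le kw_k/j$ for every $j$, and so $W\le H_\mu\cdot kw_k$. Apply Lemma~\ref{lem:key} to the first $k$ consumers with $v=w_k$.
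\end{proof}

\subsection{Proof of the Key Lemma}
\label{sub:key}

The obstacle to market clearance is a chain reaction. Unsold goods have to be added to some bundle. That bundle may then attract a consumer away from his own bundle, which becomes unsold in its turn.

We control this with two devices. First, when a consumer wants a union of bundles we create the union but also keep its parts, and we match consumers to all the sets of the resulting nested family. Only the maximal sets will be sold, and Lemma~\ref{lem:lift} lets us ignore the consumers matched to the others. Second, we collect the unsold goods in one set $G$, and measure progress in an assignment problem that has \emph{two} copies of $G$. A consumer who wants $G$ together with other bundles can take the second copy, so we never need to find a new bundle for the holder of the first.

\paragraph{Setup.}
By Lemma~\ref{lem:lift} it suffices to find a partial equilibrium, so we keep only the consumers in $[k]$. Scale the valuations so that $v=1$, and add all unallocated goods to $O_1$. The sets $O_1,\dots,O_k$ now partition $M$; we call them \emph{blocks}. Every set of goods below is a union of blocks, and $s(S)$ is the number of blocks in $S$.

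Let $V=\max_{i\in[k]}v_i(M)$. If $V\ge k/8$, we sell $M$ as one bundle at price $V$ and are done. We therefore assume
\begin{equation}
\label{eq:V}
V<k/8 .
\end{equation}
Put $\delta=1/(8k)$ and $\rho=3/4-\delta$, and define the \emph{reserve} of a nonempty set $S$ by
\[
r(S)=\rho\, s(S)+\delta .
\]
A single block has reserve $3/4$. The term $\delta$ is there to make the running time polynomial.

Recall that a family of sets is \emph{laminar} if any two members are disjoint or nested. A laminar family of distinct nonempty sets on $x\ge1$ elements has at most $2x-1$ members.

\begin{definition}
A \emph{frame} $(\cL,G)$ consists of a laminar family $\cL$ of distinct nonempty sets and a possibly empty set $G$, such that $G\cup\bigcup\cL=M$ and each member of $\cL$ is either contained in $G$ or disjoint from $G$. A block is \emph{covered} if it lies in $\bigcup\cL$. A \emph{root} is a maximal member of $\cL$ that is disjoint from $G$.
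\end{definition}

Every member of $\cL$ lies in $G$ or in a root, and every uncovered block lies in $G$. The roots, together with $G$ if it is nonempty, form a bundling of $M$. Let $x$ be the number of covered blocks, and let $y$ be the number of covered blocks inside $G$. The roots thus contain $x-y$ blocks in total.

For $c\in\{0,1,2\}$, consider the assignment problem whose objects are the members of $\cL$ and, in addition, $c$ copies of $G$. The weights are
\[
a(i,S)=v_i(S)-r(S)\quad\text{for }S\in\cL,
\qquad
a(i,G)=v_i(G)\quad\text{for each copy of }G .
\]
The copies of $G$ are separate objects even if the set $G$ also belongs to $\cL$. Let $A_c$ be the optimal value of this problem. The \emph{potential} of the frame is
\[
\Phi=A_2-\rho y .
\]
Let $u_i$ and $\pi_X$ be the quantities \eqref{eq:vcg} for the problem with $c=1$. We set the prices
\[
p_S=r(S)+\pi_S\quad\text{for each root }S,
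\qquad
p_G=\pi_G=A_2-A_1 .
\]
Note that $p_G=0$ if $G$ is empty. The sum $P$ of these prices satisfies
\begin{equation}
\label{eq:P}
P\ \ge\ p_G+\rho(x-y).
\end{equation}

\paragraph{The algorithm.}
Start from $\cL=\{O_1,\dots,O_k\}$ and $G=\emptyset$. Matching each consumer to his own block shows that initially $\Phi\ge k/4$. In each iteration, compute the prices and an optimal matching $\sigma$ for the problem with $c=1$, and perform the first of the following steps that applies. Here $\cT$ is a set of roots and $T=\bigcup\cT$.
\begin{enumerate}
\item \textbf{Prune.} If $\sigma$ leaves some $S\in\cL$ unmatched, remove $S$ from $\cL$ and add to $G$ all blocks that become uncovered.
\item \textbf{Merge.} If $v_i(T)-p(\cT)>u_i$ for some $i$ and some $\cT$ with $|\cT|\ge2$, add $T$ to $\cL$.
\item \textbf{Absorb.} If $v_i(G\cup T)-p_G-p(\cT)>u_i$ for some $i$ and some $\cT$ with $|\cT|\ge1$, replace $G$ by $G\cup T$.
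\item \textbf{Reset.} If $P<k/8$, add each uncovered block to $\cL$ as a separate member, and replace $G$ by $\emptyset$.
\end{enumerate}
Stop when no step applies. Each step produces a frame. For Merge and Absorb, this is because every member of $\cL$ is contained in $T$ or disjoint from it. For Prune and Reset, it is because uncovered blocks meet no member of the family.

\begin{claim}
\label{cla:stop}
If no step applies, the frame yields a partial competitive bundling equilibrium with revenue $P\ge k/8$.
\end{claim}

\begin{proof}
We have $P\ge k/8$ because Reset does not apply. No set of bundles gives consumer $i$ profit above $u_i$. This holds for the empty set since $u_i\ge0$, for a single bundle by Lemma~\ref{lem:assignment}(b), and for two or more bundles since neither Merge nor Absorb applies.

As Prune does not apply, $\sigma$ matches every root. Give each root, and also $G$ if it is nonempty and matched, to its consumer under $\sigma$. By Lemma~\ref{lem:assignment}(b), each recipient $i$ has profit exactly $u_i$, so he demands his bundle.

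It remains to treat the case that $G$ is nonempty and unmatched. Then $p_G=0$ by Lemma~\ref{lem:assignment}(b), and a root exists because $P>0$. Give $G$ to the recipient of this root as a second bundle. By monotonicity his profit does not fall, so it is still maximal. In every case all bundles are sold, and we have an equilibrium for the set of recipients.
\end{proof}

\begin{claim}
\label{cla:progress}
Prune decreases neither $\Phi$ nor $A_1$. Merge does not decrease $\Phi$, and increases $A_1$ by at least $\delta$. Absorb and Reset each increase $\Phi$ by at least $\delta$.
\end{claim}

\begin{proof}
We use induction on the number of steps, so we may assume that $\Phi\ge k/4$ before the current step. A superscript $+$ marks quantities after the step.

\smallskip\noindent\emph{Prune.}
Removing $S$ does not change $A_1$, since $\sigma$ does not use $S$. It does not change $A_2$ either, by Lemma~\ref{lem:assignment}(a) with the second copy of $G$ as $Y$. Enlarging $G$ can only raise weights. The blocks added to $G$ are uncovered, so $y^+\le y$.

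\smallskip\noindent\emph{Merge.}
Adding an object does not decrease $A_2$, and $y$ is unchanged. Take an optimal matching for $c=1$ in the absence of $i$, which has weight $A_1-u_i$, and match $i$ to the new object $T$. This gives
\[
A_1^+\ \ge\ A_1-u_i+v_i(T)-r(T)\ >\ A_1+p(\cT)-r(T)\ \ge\ A_1+\delta ,
\]
where the last inequality holds because $p(\cT)\ge\rho\,s(T)+2\delta$.

\smallskip\noindent\emph{Absorb.}
Again take a matching for $c=1$ of weight $A_1-u_i$ that does not use $i$. Its weight does not fall when $G$ grows. Match $i$ to the second copy of the enlarged set $G\cup T$. Since $A_1+p_G=A_2$, we get
\[
A_2^+\ \ge\ A_1-u_i+v_i(G\cup T)\ >\ A_1+p_G+p(\cT)\ \ge\ A_2+\rho\,s(T)+\delta .
\]
As $y^+=y+s(T)$, it follows that $\Phi^+>\Phi+\delta$.

\smallskip\noindent\emph{Reset.}
If $\cL$ were empty, \eqref{eq:V} would give $\Phi\le 2V<k/4$. Hence $x\ge1$ and $|\cL|\le 2x-1$. Fix an optimal matching for $c=0$. It uses at most $2x-1$ consumers, and exactly $x$ consumers $j$ have a covered block $O_j$. So at least $k-3x+1$ consumers are unmatched and have an uncovered block. After the step, each of them can be matched to his own block, which adds weight at least $1-3/4$. Since $y^+=0$,
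\begin{equation}
\label{eq:after}
\Phi^+\ \ge\ A_0+\frac{k-3x+1}{4}.
\end{equation}
On the other hand $A_1\le A_0+V$, because an edge at $G$ has weight at most $V$. Using \eqref{eq:P}, and then \eqref{eq:V} together with $P<k/8$, we obtain
\begin{equation}
\label{eq:before}
\Phi\ =\ A_1+p_G-\rho y\ \le\ A_0+V+P-\rho x\ <\ A_0+\frac{k-3x}{4}+\delta x .
\end{equation}
Subtracting \eqref{eq:before} from \eqref{eq:after} gives $\Phi^+-\Phi>1/4-\delta x\ge 1/8\ge\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
A matching has at most $k$ edges, each of weight at most $V$. Thus $\Phi$ and $A_1$ stay in $[0,k^2/8]$ throughout the algorithm. By Claim~\ref{cla:progress} there are at most $k^3$ Absorb and Reset steps in total, and every stretch without such steps contains at most $k^3$ Merge steps. Fewer than $2k$ Prune steps can occur in a row, since each one shrinks $\cL$. The algorithm therefore stops after $O(k^7)$ iterations.

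In each iteration, $\sigma$, the prices and the numbers $u_i$ are found from $O(k^2)$ value queries by solving $O(k)$ assignment problems. One demand query per consumer, on the bundling of the frame, decides whether Merge or Absorb applies. Indeed, by Lemma~\ref{lem:assignment}(b) any set with profit above $u_i$ contains at least two bundles, and so it is a witness for one of these two steps. Hence the algorithm is efficient.

By Claim~\ref{cla:stop} it ends with a partial equilibrium of revenue at least $k/8$, and Lemma~\ref{lem:lift} extends this to the whole market.
\end{proof}

\subsection{A Matching Impossibility Result}
\label{sub:tight}

The next market is a variant of the one behind the $\Omega(\log\mu)$ bound of \cite{DFTW}, whose ratio is about $H_\mu/2$. Giving up subadditivity improves the constant. For $\mu=2$ it is, up to scaling, the two-consumer example of that paper.

\begin{theorem}
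\label{thm:lower}
For every $\mu\ge2$ and $\epsilon>0$ there is a market with $\mu$ consumers and $\mu$ identical goods in which $\opt\ge H_\mu$, while every competitive bundling equilibrium has welfare at most $1+\epsilon$.
\end{theorem}

\begin{proof}
Each consumer $i<\mu$ has value $1/i$ for every nonempty set. Consumer $\mu$ has value $1/\mu$ for every nonempty proper subset of $M$, and value $1+\epsilon$ for $M$. Giving one good to each consumer yields welfare $H_\mu$.

Suppose that $k\ge2$ consumers receive goods in some equilibrium. Merging the bundles of each of them, at their total price, preserves the equilibrium. Every consumer values the $k$ resulting bundles equally, so they all have the same price $p$. Let $j\ge k$ be the largest index of a recipient. His profit is nonnegative, so $p\le1/j$.

If $j<\mu$, then consumer $\mu$ has profit $0$, while buying everything would give him $1+\epsilon-kp\ge\epsilon$. If $j=\mu$, then buying the other $k-1$ bundles would raise his profit by
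\[
1+\epsilon-\frac1\mu-(k-1)p\ \ge\ 1+\epsilon-\frac k\mu\ \ge\ \epsilon .
\]
Both cases contradict profit maximization. So one consumer receives all the goods, and the welfare is at most $1+\epsilon$.
\end{proof}

\section{Finding an Equilibrium without an Initial Allocation}
\label{sec:efficient}

Theorem~\ref{thm:main} turns any efficient $\alpha$-approximation algorithm for welfare into one that outputs an equilibrium and has ratio $8\alpha H_\mu$. For subadditive valuations, Feige's randomized $2$-approximation \cite{Fei09} thus gives ratio $16H_\mu$ in expectation. For general valuations, the algorithm of Blumrosen and Nisan \cite{BN05} gives $O(\sqrt m\log\mu)$.

We remove this last logarithm by applying Lemma~\ref{lem:key} directly to a greedy allocation. The use of a uniform item price of order $\opt/m$ is borrowed from Dobzinski, Nisan and Schapira \cite{DNS06}.

\begin{theorem}
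\label{thm:scratch}
There is an efficient algorithm that finds, in every combinatorial market, a competitive bundling equilibrium with revenue at least $\opt/(46\sqrt m)$.
\end{theorem}

\begin{proof}
Let $U=\max_{i\in N} v_i(M)$, so that $U\le\opt\le nU$. We may assume $U>0$. We run the procedure below for each $q=2^\ell U/(4m)$ with $\ell=0,\dots,\lceil\log_2n\rceil$, and keep the equilibrium of highest revenue. One of these values satisfies
\[
\frac{\opt}{4m}\ \le\ q\ \le\ \frac{\opt}{2m},
\]
and we analyze that run.

Among the consumers $i$ not yet served and the sets $S$ of remaining goods, choose a pair maximizing $v_i(S)-q|S|$. This takes one demand query per consumer, with the goods already taken priced above $U$. If the maximum is positive, give $S$ to $i$ and repeat; otherwise stop. Discard the run if nothing was allocated. Let $z_1\ge z_2\ge\cdots$ be the values of the served consumers, and let $Z=\max_j jz_j$. Lemma~\ref{lem:key} yields an equilibrium with revenue at least $Z/8$.

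To bound $Z$, fix an optimal allocation $(O_1,\dots,O_n)$ and put $g_i=v_i(O_i)-q|O_i|$. Then $\sum_ig_i\ge\opt-qm\ge\opt/2$. If $g_i>0$, the procedure cannot stop before it serves $i$ or takes a good of $O_i$. Charge $g_i$ to the first step at which one of these happens.

Consider a step that allocates a set $S$ of value $z$. For each $i$ charged to it, the pair $(i,O_i)$ was still available, so $g_i\le z$. Since $z>q|S|$ and $S\neq\emptyset$, the number of such $i$ is at most $|S|+1\le 2z/q$. Summing over the steps and using $z_j\le Z/j$,
\[
\frac{\opt}{2}\ \le\ \frac2q\sum_j z_j^2\ \le\ \frac{2Z^2}{q}\sum_{j\ge1}\frac1{j^2}\ \le\ \frac{4Z^2}{q}.
\]
Hence $Z^2\ge q\opt/8\ge\opt^2/(32m)$. The theorem follows because $8\sqrt{32}<46$.
\end{proof}

\appendix

\section{Missing Proofs: Preparations}
\label{apx:prep}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
As in \cite{FGL}, we only raise prices and merge bundles at their total price, so the revenue never falls. First merge the bundles held by each consumer. This establishes the following invariant: \emph{every bundle has an owner who demands it as a singleton, and no consumer owns two bundles.}

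Call a consumer in $N$ \emph{unsatisfied} if he owns nothing and his maximum profit is positive. If no one is unsatisfied we have an equilibrium. Otherwise we pick an unsatisfied consumer $i$ and run the following phase.

The phase grows a set $\cQ$ of bundles, initially empty. Let $I$ consist of $i$ and the owners of the bundles in $\cQ$. Each $B\in\cQ$ will have a \emph{parent}, a consumer who demands $\{B\}$ and who was in $I$ before $B$ joined $\cQ$. In particular, $i$ is the parent of the first bundle to join.

For $j\in I$, let $b_j$ be his maximum profit. Let $b'_j$ be his maximum profit over the sets of bundles disjoint from $\cQ$, attained by $\cT_j$. Both are found by demand queries, the second with prohibitive prices on $\cQ$. Let $h\in I$ minimize $b_j-b'_j$, and raise every price in $\cQ$ by $\eta=b_h-b'_h\ge0$.

If $\cQ$ is empty then $\eta=0$ and nothing changes. Otherwise, each $j\in I$ demanded some single bundle of $\cQ$ before the increase. His profit from a single bundle of $\cQ$ falls by exactly $\eta$, his profit from any set meeting $\cQ$ falls by at least $\eta$, and his profit from any other set is at most $b'_j\le b_j-\eta$. His maximum profit is therefore now $b_j-\eta$. In both cases the owners and parents of the bundles in $\cQ$ still demand these bundles, and $h$ demands $\cT_h$. The other owners also still demand their bundles, whose prices did not change.

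If $\cT_h$ consists of one bundle, add this bundle to $\cQ$ with parent $h$ and repeat. This can happen at most $m$ times. Otherwise the phase ends as follows. If $h\ne i$, then $h$ passes his bundle to its parent, who passes his former bundle to its parent, and so on. Each bundle passed joined $\cQ$ earlier than the previous one, so the chain ends when $i$ receives a bundle. Now $h$ owns nothing, the invariant holds, and there are two cases.
\begin{itemize}
\item If $\cT_h=\emptyset$, then the maximum profit of $h$ is $0$. Raising prices makes no one unsatisfied, so the number of unsatisfied consumers has fallen.
\item If $|\cT_h|\ge2$, merge $\cT_h$ into one bundle at its total price and give it to $h$. The former owners of these bundles now own nothing. Merging only removes options, so the invariant is preserved.
\end{itemize}
There are fewer than $m$ phases of the second kind, and at most $n$ consecutive phases of the first kind. Hence the process reaches an equilibrium efficiently.
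\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assignment}]
Let $\tau$ be an optimal matching for $\cX+Y$ whose symmetric difference with $\sigma$ has as few edges as possible. This difference consists of alternating paths and cycles. Suppose that one of them avoids $Y$. By the optimality of $\sigma$, its $\sigma$-edges weigh at least as much as its $\tau$-edges. Switching them in $\tau$ then gives an optimal matching closer to $\sigma$, a contradiction. So the difference is empty or is a single path
\[
Y,\ i_1,\ X_1,\ i_2,\ X_2,\ \dots,
\]
where the edges $(i_1,Y),(i_2,X_1),\dots$ belong to $\tau$ and the edges $(i_1,X_1),(i_2,X_2),\dots$ belong to $\sigma$. Every object of $\cX$ on the path is matched by $\sigma$, and the two matchings agree off the path. This proves (a).

For (b), take $Y=X'$. Matching $i$ to $X'$ and the others optimally to $\cX$ shows that
\begin{equation}
\label{eq:copy}
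f(\cX+X')\ \ge\ a(i,X)+f_{-i}(\cX),
\end{equation}
which is the inequality $a(i,X)-\pi_X\le u_i$. If $\sigma$ leaves $X$ unmatched then so does $\tau$. Replacing $X'$ by $X$ in $\tau$ then gives a matching for $\cX$, so $\pi_X=0$.

Finally, suppose that $\sigma$ matches $i$ to $X$. Equality holds in \eqref{eq:copy} provided that some optimal matching for $\cX+X'$ matches $i$ to $X$ or to $X'$. If $X$ is not on the path, then $\tau$ is such a matching. Otherwise $X=X_\ell$ and $i=i_\ell$ for some $\ell$. The $\tau$-edges of $i_1,\dots,i_\ell$, with $X'$ read as $X$, rematch these consumers to $X_1,\dots,X_\ell$. By the optimality of $\sigma$, they weigh no more than the $\sigma$-edges of the same consumers. We may therefore replace them in $\tau$ by $(i_1,X_1),\dots,(i_{\ell-1},X_{\ell-1}),(i_\ell,X')$ without losing weight. The resulting optimal matching matches $i$ to $X'$.
\end{proof}

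\end{document}
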